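# A short proof of the Brofferio–Woess classification of positive harmonic functions on Diestel–Leader graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brofferio and Woess determined the minimal harmonic functions of semi-isotropic random walks on homogeneous trees, lamplighter groups and Diestel–Leader graphs. Their proof rests on the renewal theorem for the affine group of a tree. We give a proof that uses only textbook facts about countable Markov chains, and no renewal theorem. In the centred case it needs a second moment instead of a moment of order $2+\varepsilon$.

## 1. Previous results and what is new

Woess [W1] found the minimal harmonic functions of nearest-neighbour walks on Diestel–Leader graphs, and Brofferio and Woess [BW1] found the full Martin compactification of those walks. Walks of bounded range on trees were treated by Picardello and Woess [PW].

For semi-isotropic walks of unbounded range, the classification is due to Brofferio and Woess [BW2], and theirs is the only proof I know. After a short reduction to trees, they lift the walk to the locally compact affine group of the tree and use:

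- boundary convergence and Poisson boundary results of Cartwright, Kaimanovich and Woess [CKW];
- Brofferio's existence and uniqueness theorem for an invariant Radon measure in the centred case [B];
- Brofferio's renewal theorem, the main result of [B], which builds on work of Élie and of Babillot, Bougerol and Élie.

A computation with Haar measures then converts the renewal theorem into convergence of Martin kernels.

The proof below needs none of these. Its main observation is that, for the Green function, **translating the starting point one step towards a boundary point is the same as replacing a distant target by its parent**. This costs at most a constant factor, so a minimal harmonic function is an eigenfunction of the translation. Fatou's lemma identifies the eigenvalue. What remains is the invariant measure of a recurrent chain on $\mathbb N=\{0,1,\dots\}$.

We obtain all three main theorems of [BW2] (3.4, 4.23 and 5.1 in the arXiv numbering), including the construction of the kernels, with $2+\varepsilon$ lowered to $2$. We neither need nor reprove their intermediate result that the Martin kernel converges along every sequence tending to a point of $\partial^*T$.

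Some ideas are borrowed. Dominating a translate of a minimal function is the classical device for abelian groups [CD, DSW], and the Lyapunov function in Lemma 6 is of Lamperti's type [L]. The reduction to trees, the exponential tilt, and the symmetry argument for minimality follow [BW2] and are reproved here. The new part is the route through Lemmas 3, 5 and 6.

## 2. Setting and statements

All walks are irreducible. A positive harmonic function $h=Ph$ is *minimal* if $h(o)=1$ at the root $o$ and every harmonic function between $0$ and $h$ is a multiple of $h$. Write $Z_t$ for the walk and $G=\sum_{t\ge0}P^t$ for its Green function.

### Trees

In the homogeneous tree $T=T_q$, $q\ge2$, each vertex $x$ has one parent $x^-$ and $q$ children. The *level* is defined by $\ell(o)=0$ and $\ell(x^-)=\ell(x)-1$. The *cone* $C_x$ consists of $x$ and its descendants. Let $u(x,y)$ be the distance from $x$ to the nearest common ancestor of $x$ and $y$, where a vertex counts as its own ancestor.

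The boundary $\partial^*T$ is the set of lines $\xi=(\xi_i)_{i\in\mathbb Z}$ with $\ell(\xi_i)=i$ and $\xi_{i+1}^-=\xi_i$. Let $u(x,\xi)$ be the distance from $x$ to the line $\xi$.

Let $\Gamma$ be the group of automorphisms preserving the parent relation. It is transitive on pairs $(x,y)$ with given $u(x,y)$ and $u(y,x)$, and on pairs $(x,\xi)$ with given $u(x,\xi)$.

A walk on $T$ is *semi-isotropic* if $p(x,y)$ depends only on $u(x,y)$ and $\ell(y)-\ell(x)$. This means that $P$ is $\Gamma$-invariant, so $P^t$ and $G$ have the same property. For $Y$ with law $p(o,\cdot)$, put
$$A=u(o,Y),\qquad B=u(Y,o),\qquad \Delta=B-A=\ell(Y),\qquad \varphi(b)=\mathbb E e^{b\Delta}.$$
The levels $\ell(Z_t)$ form a random walk on $\mathbb Z$ with step $\Delta$. Since $\Delta$ is not constant, strict convexity shows that $\varphi=1$ has at most one nonzero root. For integrable $\Delta$, Jensen's inequality gives
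$$b\ne0,\quad\varphi(b)\le1\quad\Longrightarrow\quad b\,\mathbb E\Delta<0.\tag{1}$$

We consider three types of walk.

- **Type (0):** $\mathbb E(A+B)^2<\infty$ and $\mathbb E\Delta=0$.
- **Type (+):** $\mathbb E(A+B)<\infty$ and $\mathbb E\Delta>0$.
- **Type (−):** for some $c>0$, $\varphi(c)=1$ and $\mathbb E[(A+B)e^{c\Delta}]<\infty$.

In the first two types, set $c=0$.

**Theorem 1.** *Let $P$ be a semi-isotropic walk on $T$ of one of these types. Up to a scalar, there is exactly one $f:\mathbb N\to(0,\infty)$ for which the functions*
$$K(x,\xi)=(qe^c)^{\ell(x)}\,\frac{f(u(x,\xi))}{f(u(o,\xi))},\qquad \xi\in\partial^*T,$$
*are harmonic in $x$. The minimal harmonic functions are exactly the $K(\cdot,\xi)$ together with*

- *the constant $1$, in types (0) and (−);*
- *$e^{b\ell}$, in type (+), if $\varphi(b)=1$ has a root $b\ne0$.*

These are the kernels of [BW2]; see the remark after Lemma 6.

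### Diestel–Leader graphs

The graph $\mathrm{DL}(q,r)$ has vertex set
$$X=\{(x_1,x_2)\in T_q\times T_r:\ \ell(x_1)+\ell(x_2)=0\}$$
and root $(o_1,o_2)$. Two vertices are adjacent when both coordinates are. For $q=r$ this is a Cayley graph of the lamplighter group $\mathbb Z_q\wr\mathbb Z$.

A walk on $X$ is *semi-isotropic* if $p(x,y)$ depends only on the four numbers $u(x_i,y_i)$, $u(y_i,x_i)$. Equivalently, it is invariant under all pairs of parent-preserving automorphisms that preserve $X$. Hence $G$ depends only on the same four numbers, and each coordinate performs a semi-isotropic walk $P_i$. A function of $x_i$ alone is $P$-harmonic if and only if it is $P_i$-harmonic. Let $K_i$ be the kernel of $P_i$.

**Theorem 2 (main theorem).** *Let $P$ be a semi-isotropic walk on $\mathrm{DL}(q,r)$. Suppose that either*

*(I) both projections are of type (0), or*

*(II) one projection is of type (−) and the other is of type (+).*

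*Then the minimal harmonic functions are exactly*
$$x\mapsto K_1(x_1,\xi)\quad(\xi\in\partial^*T_q),\qquad x\mapsto K_2(x_2,\xi)\quad(\xi\in\partial^*T_r),$$
*together with the constant $1$ in case (I).*

This contains [BW2, Theorem 5.1]. Their hypothesis (I), zero drift and a moment of order $2+\varepsilon$, implies ours because projections do not increase distances.

Their hypothesis (II) asks for a nonzero root $c_0$ of $\varphi=1$ for $P_1$, and a moment condition. For $c_0>0$ it says that $P_1$ is of type (−) and that $P_2$ has a first moment. Then $P_2$ has the root $-c_0$, so it is of type (+) by (1). For $c_0<0$ the trees exchange roles, as stated there. (In their displayed moment $m^{(c)}$, the coefficient $c_-$ must accordingly be read as $|c_-|$, as their definition of $K_2$ requires.)

### Textbook facts

Apart from elementary probability, we use only the following.

**(F1)** [W2] For a recurrent chain, positive harmonic functions are constant. For a transient chain, every minimal harmonic function is a pointwise limit
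$$h(x)=\lim_j G(x,y_j)/G(o,y_j),\tag{2}$$
where $y_j$ leaves every finite set. Every positive harmonic function is an integral of minimal ones.

**(F2)** [A, Chapter I] An irreducible stochastic matrix $Q$ on $\mathbb N$ is recurrent if $QV\le V$ outside a finite set for some $V\ge0$ tending to infinity. In that case $aQ=a$ has a strictly positive solution, unique up to a scalar.

**(F3)** [S] An irreducible random walk on $\mathbb Z$ has only constant bounded harmonic functions. If its step is integrable, it is recurrent exactly when it is centred.

## 3. The tree

Throughout this section $P$ is a semi-isotropic walk on $T$.

### The shape of a minimal function

Let $\gamma(n)$ be the expected number of visits, starting from $o$, to the vertices of $C_o$ of level $n$. There are $q^n$ such vertices for $n\ge0$, so
$$G(x,y)=q^{-n}\gamma(n)\qquad\text{if }y\in C_x\text{ and }\ell(y)-\ell(x)=n.\tag{3}$$

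We also note that if $u(o,y_j)\to\infty$ and $\ell(x)=\ell(x')$, then
$$u(x,y_j)=u(x',y_j)\quad\text{and}\quad u(y_j,x)=u(y_j,x')\qquad\text{for large }j.\tag{4}$$
Indeed, $y_j$ eventually lies outside a fixed cone containing $x$ and $x'$.

The key lemma needs no moment assumption.

**Lemma 3.** *Let $h$ be minimal. Then either $h=e^{b\ell}$ with $\varphi(b)=1$, or*
$$h(x)=(q\theta)^{\ell(x)}f(u(x,\xi))\tag{5}$$
*for some $\xi\in\partial^*T$, $\theta>0$ and $f:\mathbb N\to(0,\infty)$, and there are $n_j\to\infty$ with*
$$\gamma(n_j-i)/\gamma(n_j)\to\theta^i\qquad\text{for every }i\in\mathbb Z.\tag{6}$$

*Proof.* By (F1), we may assume that $P$ is transient and that $h$ is given by (2). By irreducibility and invariance, there are $t$ and $\delta>0$ with $P^t(y^-,y)=\delta$ for all $y$. Since $P^th=h$ and $GP^t\le G$,
$$\delta\,h(y)\le h(y^-),\qquad \delta\,G(x,y^-)\le G(x,y).\tag{7}$$

Suppose first that $u(o,y_j)\to\infty$ along a subsequence. By (4), $h$ depends only on the level. Take $s\in\Gamma$ that increases levels by $1$. Then $h\circ s$ is harmonic, and $\delta\,h\circ s\le h$ by (7). By minimality, $h\circ s$ is a multiple of $h$. Thus $h=e^{b\ell}$, and harmonicity gives $\varphi(b)=1$.

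Otherwise all $y_j$ lie in one cone. By a diagonal argument, we may assume that there is a line $\xi$ such that each cone $C_{\xi_i}$ contains $y_j$ for all large $j$. For fixed $x$ and large $j$, we then have
$$u(x,y_j)=u(x,y_j^-)=u(x,\xi).$$
In particular, $h(x)$ depends only on $\ell(x)$ and $u(x,\xi)$.

Take $s\in\Gamma$ with $s\xi_i=\xi_{i+1}$ for all $i$. For large $j$, the pairs $(sx,y_j)$ and $(x,y_j^-)$ have the same value of $u$, namely $u(x,\xi)$, and the same level difference. Therefore
$$\boxed{\,G(sx,y_j)=G(x,y_j^-)\le\delta^{-1}G(x,y_j).\,}$$
Hence $\delta\,h\circ s\le h$. By minimality, $h\circ s=q\theta\,h$ for some $\theta>0$, which gives (5).

Finally, put $n_j=\ell(y_j)$. By (3),
$$q^i\,\frac{\gamma(n_j-i)}{\gamma(n_j)}=\frac{G(\xi_i,y_j)}{G(\xi_0,y_j)}\longrightarrow\frac{h(\xi_i)}{h(\xi_0)}=(q\theta)^i.\qquad\blacksquare$$

### Bounded harmonic functions

**Lemma 4.** *(a) In type (+), the function $\psi(x)=\Pr_x(Z_t\in C_o\text{ for all large }t)$ is harmonic, strictly positive and not constant. In particular, $1$ is not minimal.*

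*(b) If $\inf_t\ell(Z_t)=-\infty$ almost surely, then $1$ is minimal.*

*Proof.* (a) Harmonicity is the Markov property. The variables $A_t=u(Z_t,Z_{t+1})$ are independent copies of $A$, so $A_t/t\to0$. The nearest common ancestor of $Z_t$ and $Z_{t+1}$ has level $\ell(Z_t)-A_t$, which tends to $+\infty$ by the strong law. So the walk from $o$ eventually stays in exactly one cone $C_v$ with $\ell(v)=0$.

An automorphism exchanging $o$ and $v$ shows that this cone is $C_v$ with probability $\psi(v)$. Thus $\sum_{\ell(v)=0}\psi(v)=1$. The sum has infinitely many terms, so $\psi$ is not constant. By irreducibility, $\psi>0$.

(b) Let $h$ be bounded and harmonic, and let $x,x'$ have the same level. Choose a cone $C$ containing both, and $g\in\Gamma$ that sends $x$ to $x'$ and fixes every vertex outside $C$. The bounded harmonic function $h-h\circ g$ vanishes outside $C$, and the walk leaves $C$ almost surely. By optional stopping, $h(x)=h(x')$. So $h$ depends only on the level, and it is constant by (F3). $\blacksquare$

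### The eigenvalue

**Lemma 5.** *In types (0) and (+), relation (6) forces $\theta=1$.*

*Proof.* *Type (0).* A step from a vertex of $C_o$ of level $m$ stays in $C_o$ if $A\le m$. Counting visits according to the preceding step gives
$$\gamma(n)\ge\sum_{i\in\mathbb Z}\gamma(n-i)\Pr(\Delta=i,\ A\le n-i).$$
Divide by $\gamma(n)$ and let $n=n_j\to\infty$. Fatou's lemma gives $\mathbb E\theta^\Delta\le1$, so $\theta=1$ by (1).

*Type (+).* The level walk is transient, so $\gamma$ is bounded by some $M$. By (6), $\limsup_j\gamma(n_j)\le M\theta^{-i}$ for every $i\in\mathbb Z$. Suppose $\theta\ne1$. Then $\gamma(n_j)\to0$, and by (6) again, $\gamma(n_j-i)\to0$ for every $i$.

Let $N_n$ count the steps that start in $C_o$ at a level $\le n$ and end at a level $>n$. Since $\sum_{i\ge0}\Pr(\Delta>i)<\infty$, dominated convergence gives
$$\mathbb E_oN_{n_j}=\sum_{i\ge0}\gamma(n_j-i)\Pr(\Delta>i)\longrightarrow0.$$
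But $\ell(Z_t)\to\infty$, so a trajectory that eventually stays in $C_o$ has $N_n\ge1$ for all large $n$. Fatou's lemma gives $\liminf_n\mathbb E_oN_n\ge\psi(o)>0$, a contradiction. $\blacksquare$

### The profile

**Lemma 6.** *In types (0) and (+), there is, up to a scalar, exactly one $f:\mathbb N\to(0,\infty)$ such that $x\mapsto q^{\ell(x)}f(u(x,\xi))$ is harmonic. It does not depend on $\xi$.*

*Proof.* Let $\lambda$ be the measure on $\partial^*T$ that gives mass $q^{-\ell(x)}$ to the set of lines through $x$. The set $\Omega_k(x)=\{\xi:u(x,\xi)=k\}$ has measure $w_kq^{-\ell(x)}$, where $w_0=1$ and $w_k=q^k-q^{k-1}$ for $k\ge1$. For a nonnegative sequence $a$, put
$$H_a(x,\xi)=q^{\ell(x)}a_k/w_k\qquad\text{for }\xi\in\Omega_k(x).$$
Thus $H_a(x,\cdot)$ is the density that spreads mass $a_k$ uniformly over each $\Omega_k(x)$.

Define a stochastic matrix $Q$ on $\mathbb N$ as follows. Draw $Y$ from $p(o,\cdot)$, draw $\xi$ uniformly from $\Omega_k(Y)$, and let $Q(k,\cdot)$ be the law of $u(o,\xi)$. Then
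$$\sum_yp(x,y)H_a(y,\xi)=H_{aQ}(x,\xi).\tag{8}$$
Indeed, by invariance we may take $x=o$. Both sides are invariant under the stabiliser of $o$, hence constant on each $\Omega_m(o)$. Both have integral $\sum_ka_kQ(k,m)$ over that set.

So the function in the lemma is harmonic exactly when $a_k=w_kf(k)$ solves $aQ=a$. By (F2), it suffices to show that $Q$ is irreducible and that $V(k)=\sqrt k$ satisfies $QV(k)\le V(k)$ for large $k$.

Given $k$ and $m$, choose $x,y,t$ with $u(x,\xi)=m$, $u(y,\xi)=k$ and $P^t(x,y)>0$. Iterating (8), with $a$ the unit mass at $k$, gives $Q^t(k,m)>0$. So $Q$ is irreducible.

If $\xi\in\Omega_k(Y)$, the $\max(k,B)$-th ancestor of $Y$ lies on $\xi$ and is an ancestor of $o$. Hence
$$u(o,\xi)\le k+D_k,\qquad\text{where }D_k=A-\min(k,B).$$
Put $R_k=\sqrt{k+D_k}-\sqrt k$, so that $QV(k)-V(k)\le\mathbb ER_k$. From $D_k=2\sqrt k\,R_k+R_k^2$ we get
$$2\sqrt k\;\mathbb ER_k=-\mathbb E\Delta+\mathbb E(B-k)^+-\mathbb ER_k^2.$$
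In type (+), the right side is negative for large $k$, because $\mathbb E(B-k)^+\to0$. In type (0) it is also negative for large $k$, because
$$k\,\mathbb E(B-k)^+\le\mathbb E[B^2;\,B>k]\to0,\qquad \liminf_k k\,\mathbb ER_k^2\ge\tfrac14\mathbb E\Delta^2>0.$$
The last bound is Fatou's lemma, since $\sqrt k\,R_k\to-\Delta/2$ pointwise. $\blacksquare$

**Remark (the kernels are those of [BW2]).** There, $K(x,\cdot)=d\nu_x/d\nu_o$, where $\nu_{go}=g\nu$ and $\nu$ is a Radon measure on $\partial^*T$ invariant under convolution by $p(o,go)\,dg$. This invariance says that $\nu$ is fixed by the stabiliser of $o$ and that $\nu=\sum_yp(o,y)\nu_y$.

The first condition means that $\nu_x=H_a(x,\cdot)\lambda$ with $a_k=\nu(\Omega_k(o))$. By (8), the second means $aQ=a$. So Lemma 6 proves existence and uniqueness of $\nu$ up to a scalar, and $d\nu_x/d\nu_o=H_a(x,\cdot)/H_a(o,\cdot)$ is our kernel. In type (−), both papers take the kernel of the tilted walk $P^{[c]}$ below and multiply it by $e^{c\ell(x)}$.

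### Proof of Theorem 1

If $\varphi(b)=1$, then
$$p^{[b]}(x,y)=p(x,y)\,e^{b(\ell(y)-\ell(x))}$$
defines a semi-isotropic walk $P^{[b]}$, whose function $\varphi$ is $\varphi(b+\cdot)$. Multiplication by $e^{b\ell}$ maps its minimal harmonic functions bijectively onto those of $P$.

Suppose $P$ is of type (0) or (+). Lemma 6 provides $K$. By Lemmas 3, 5 and 6, every minimal function is some $K(\cdot,\xi)$ or some $e^{b\ell}$ with $\varphi(b)=1$. It remains to decide which of these are minimal.

The harmonic function $K(\cdot,\xi)$ is not a function of the level. Otherwise its values on $\xi$ would force it to be $q^\ell$, which is not harmonic by (1). By the integral representation in (F1), some minimal function is not a function of the level either. So some $K(\cdot,\xi)$ is minimal. Since $\Gamma$ permutes these functions transitively up to scalars, all of them are minimal.

In type (0), the only root is $b=0$, by (1). The level walk is recurrent, so $1$ is minimal by Lemma 4(b).

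In type (+), $1$ is not minimal, by Lemma 4(a). A nonzero root $b$ is negative by (1), and $\varphi(b/2)<1$ by strict convexity. Under $P^{[b]}$, the expectations $\mathbb E_o e^{-b\ell(Z_t)/2}=\varphi(b/2)^t$ are summable, so $\ell(Z_t)\to-\infty$ almost surely. By Lemma 4(b), $1$ is minimal for $P^{[b]}$. Hence $e^{b\ell}$ is minimal for $P$.

Finally, suppose $P$ is of type (−). Then $P^{[c]}$ has a first moment and the root $-c<0$, so it is of type (+) by (1). Its minimal functions are its kernels and $e^{-c\ell}$. Multiplying by $e^{c\ell}$ gives the theorem for $P$. $\blacksquare$

## 4. Diestel–Leader graphs

The following lemma and its argument are due to Brofferio and Woess.

**Lemma 7.** *For any semi-isotropic walk on $X$, every minimal harmonic function has the form $h_i(x_i)$, where $i\in\{1,2\}$ and $h_i$ is minimal for $P_i$. Every positive harmonic function is a sum $h_1(x_1)+h_2(x_2)$ of nonnegative harmonic functions.*

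*Proof.* We may assume transience and write a minimal $h$ as in (2). For each $N$, only finitely many $y\in X$ satisfy both $u(o_1,y_1)\le N$ and $u(o_2,y_2)\le N$: their coordinates lie in fixed cones and have levels in $[-N,N]$. So along a subsequence, (4) applies to one coordinate of the targets. Then $h$ is a function of the other coordinate alone.

It is minimal for that projection, because harmonic minorants on the tree lift to $X$. For the last assertion, split the integral in (F1) into the part over functions of $x_1$ alone and the rest. $\blacksquare$

### Proof of Theorem 2

By Lemma 7 and Theorem 1, each minimal function on $X$ is some $K_i(x_i,\xi)$ or a function of the level.

Suppose no $K_1(x_1,\xi)$ were minimal on $X$. Then every minimal function would depend only on $x_2$. By (F1), so would every positive harmonic function, including $K_1(x_1,\xi)$. This would make $K_1(\cdot,\xi)$ a function of the level, which it is not. So some $K_1(x_1,\xi)$ is minimal. The symmetries of $P$ act transitively on $\partial^*T_q$, so all of them are minimal. The same holds for $K_2$.

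A function of the level that is minimal on $X$ is minimal for both $P_1$ and $P_2$.

In case (II), Theorem 1 applied to the projection of type (−) forces such a function to be $1$. But $1$ is not minimal for the projection of type (+). So there is no such function.

In case (I), the only candidate is $1$. By Lemma 7, a bounded positive harmonic function is a sum $h_1(x_1)+h_2(x_2)$ of bounded nonnegative harmonic functions. Both are constant, since $1$ is minimal for each $P_i$. Hence $1$ is minimal on $X$. $\blacksquare$
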